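\documentclass[10pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\B{{\mathcal{B}}}
\def\H{{\mathcal{H}}}
\def\P{{\mathcal{P}}}
\def\Q{{\mathcal{Q}}}
\def\U{{\mathcal{U}}}
\def\C{{\mathbb{C}}}
\def\m{{\mathfrak{m}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}[1]{\mathrel{R_{#1}}}

\begin{document}

\title[Isometries between Grassmann spaces]{Isometries between Grassmann spaces \\ of C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the surjective isometries between Grassmann spaces of arbitrary real or complex C$^*$-algebras, and show that every isometry between connected open subsets extends to one.
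Such a mapping is composed of a $^*$-isomorphism of biduals and the orthocomplementation on a central summand.
We characterize when the biduals can be dispensed with, and exhibit unital C$^*$-algebras with isometric full Grassmann spaces which are not Jordan $^*$-isomorphic.
For von Neumann algebras, a bijection preserving a single distance $c<1/\sqrt2$ in both directions is already an isometry.
These results extend the theorems of Mori on von Neumann algebras and of Ren, Qian and Wu on the Calkin algebra.
\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}
By a theorem of Kadison \cite{K}, the Banach space underlying a unital C$^*$-algebra determines its Jordan structure.
Much smaller metric spaces often do the same.
By Mankiewicz's local form of the Mazur--Ulam theorem \cite{Ma} an open ball is enough, and Hatori and Moln\'ar \cite{HM} showed that the unitary group is enough.
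Our subject is the set $\P(A)$ of projections of a C$^*$-algebra $A$, with the norm distance.
Distinct connected components of $\P(A)$ are at distance $1$, so they can be studied one at a time.
As in \cite{Mo}, a component with more than one point is called a \emph{Grassmann space} in $A$.\smallskip

The isometries of the space of rank one projections are described by Wigner's theorem.
The other Grassmann spaces in $\B(\H)$ were treated by Botelho, Jamison and Moln\'ar \cite{BJM} and by Geh\'er and \v{S}emrl \cite{GS1}, \cite{GS2}.
Mori \cite[Theorem 2.1]{Mo} settled the case of von Neumann algebras $M$, $N$.
After the central summands on which the projections are constant have been discarded, every surjective isometry between Grassmann spaces has the form
\begin{equation}\label{mori}
p\mapsto J(p)r+J(p^{\perp})r^{\perp},
\end{equation}
where $J\colon M\to N$ is a Jordan $^*$-isomorphism, $r\in N$ is a central projection and $p^\perp=1-p$.
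Recently Plevnik and Rani \cite{PlR} removed surjectivity for self-mappings of the space of rank $k$ projections, and Ren, Qian and Wu \cite{RQW} obtained the analogue of \eqref{mori} for the Calkin algebra.
The last paper also proves, for every unital complex C$^*$-algebra, that a surjective isometry of $\P(A)$ is linear in exponential coordinates.
Its algebraic step uses that the Calkin algebra is prime and isometric to its own tangent spaces.\smallskip

In this paper we solve the problem for all C$^*$-algebras, real or complex.
A simple observation shows why the answer is not a literal copy of \eqref{mori}.
On the rank one projections of $M_2(\C)$, the mapping $p\mapsto p^\perp$ agrees with the antiautomorphism $a\mapsto \operatorname{tr}(a)-a$.
The two terms of \eqref{mori} can therefore be glued along a two-dimensional representation, where no central projection separates them.
This turns out to be the only new phenomenon.\smallskip

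In Section \ref{Grassmann} we prove that \eqref{mori} always holds in the biduals of the ideals generated by the tangent spaces (Theorem \ref{thm-G}).
The mapping need only be defined on a connected open set, be locally isometric, and be open at one point.
The proof begins with the reflection argument for the Mazur--Ulam theorem \cite{V}, used for projections in \cite{BJM} and \cite{RQW}; see \cite{Hat} for local results on other spaces.
We then show that the resulting linear mapping preserves the product $xy^*x$, and split it by a computation in the style of Herstein and Bre\v{s}ar \cite{Br}.
For complex linear isometries between corners of von Neumann algebras, such a splitting is due to Solel \cite[Theorem 2.1]{So}.
The special role of one-dimensional representations of corners is known from the work of Bunce and Timoney \cite{BT}.

In Section \ref{typical} we give a necessary and sufficient condition for every isometry to be implemented without biduals (Theorem \ref{thm-typ}).
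It holds for prime C$^*$-algebras, for AW$^*$-algebras, and in the absence of two-dimensional irreducible representations.
Example \ref{ex} shows that Theorems 2.1 and 3.1 of \cite{Mo} are both false for general unital C$^*$-algebras.

In Section \ref{single} we weaken the hypothesis of Mori's theorem in its original setting: it suffices to preserve one distance $c<1/\sqrt2$ (Theorem \ref{thm-c}).
For rank one projections, results of this kind are due to Geh\'er \cite{G} and to Geh\'er and Mori \cite{GM}.
The statement fails for $c=1/\sqrt2$.
We do not know what happens for $1/\sqrt2<c<1$, or whether Theorem \ref{thm-c} holds for all complex C$^*$-algebras.

\section{Isometries between Grassmann spaces}\label{Grassmann}
In this section and the next, C$^*$-algebras may be real or complex and need not be unital.
Linear mappings and $^*$-homomorphisms are only required to be \emph{real} linear.
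The standard facts on ideals and biduals carry over to real C$^*$-algebras by complexification; see \cite{L}.
An \emph{irreducible representation} is a nonzero $^*$-homomorphism into $\B(\H)$, with $\H$ complex, whose range has trivial commutant.
Every closed ideal is an intersection of kernels of such representations.

We recall some well-known geometry (cf.\ \cite{PR}).
Let $\P$ be a Grassmann space in $A$ and $p\in\P$.
Put $s_p:=2p-1\in A^{**}$ and $\sigma_p(q):=s_pqs_p$.
Then $\sigma_p$ is an isometry of $\P$ onto itself.
Set
\[
V_p:=pAp^\perp,\qquad \m_p:=\{x-x^*\mid x\in V_p\}=\{X\in A\mid X^*=-X,\ s_pX=-Xs_p\}.
\]
The mapping $x\mapsto x-x^*$ is an isometry from $V_p$ onto $\m_p$.
For $X\in\m_p$, the projection $\exp_pX:=e^Xpe^{-X}\in\P$ satisfies
\begin{equation}\label{exp}
s_{\exp_pX}=e^{2X}s_p,\qquad\text{and so}\quad \norm{\exp_pX-p}=\sin\norm X\ \text{ if }\norm X\le\pi/2.
\end{equation}
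If $\norm{p-q}<1$, then $\log_pq:=\frac12\log(s_qs_p)$ is the unique $X\in\m_p$ with $\norm X<\pi/2$ and $q=\exp_pX$.
The \emph{midpoint} of $p$ and $q$ is $m(p,q):=\exp_p(X/2)$.
The reflection $\sigma_{m(p,q)}$ interchanges $p$ and $q$.

We use the distance $d(p,q):=\arcsin\norm{p-q}$, with open balls $D(p,\varepsilon)\subset\P$.
If $A^{**}$ acts faithfully on a Hilbert space and $\xi$ is a unit vector, then $d_\xi(p,q):=\arcsin\norm{(p-q)\xi}$ is half the spherical distance from $s_p\xi$ to $s_q\xi$.
Hence $d_\xi$ and $d=\sup_\xi d_\xi$ satisfy the triangle inequality.
Since $\sigma_p(\exp_pX)=\exp_p(-X)$, we have
\begin{equation}\label{double}
d(\sigma_p(q),q)=2d(p,q)\quad\text{if }d(p,q)\le\pi/4.
\end{equation}

The closed span $I_\P$ of $V_pV_p^*$, $V_p$, $V_p^*$ and $V_p^*V_p$ is an ideal of $A$.
Any two points of $\P$ are joined by a finite chain with steps of norm less than $1$.
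Thus $I_\P$ does not depend on $p$ and contains all differences of elements of $\P$.
Multiplying by the unit of $I_\P^{**}\subset A^{**}$, we may therefore regard $\P$ isometrically as a set of projections in $I_\P^{**}$.

A mapping is \emph{locally isometric} if it preserves distances on a neighborhood of each point.
It is \emph{open at $p$} if it sends every neighborhood of $p$ onto a neighborhood of the image of $p$.
Every isometry whose range has an interior point has both properties, for a suitable $p$.

\begin{theorem}\label{thm-G}
Let $\P\subset A$ and $\Q\subset B$ be Grassmann spaces in C$^*$-algebras, and let $\U\subset\P$ be connected and open.
Suppose $T\colon\U\to\Q$ is locally isometric and open at some point.
Then $T$ extends uniquely to a surjective isometry $T\colon\P\to\Q$.
Moreover, there are a $^*$-isomorphism $\Phi\colon I_\P^{**}\to I_\Q^{**}$ and a central projection $r\in I_\Q^{**}$ such that
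\begin{equation}\label{form}
T(e)=\Phi(e)r+\Phi(e^\perp)r^\perp,\quad e\in\P.
\end{equation}
If $A$ and $B$ are complex, $\Phi$ can be replaced by a complex linear Jordan $^*$-isomorphism.
\end{theorem}

We first recover midpoints from the metric.
For $d(p,q)\le\pi/4$, put
\[
E(p,q):=\{e\in\P\mid d(e,p)=d(e,q)=d(p,q)/2\}.
\]

\begin{lemma}\label{mid}
The midpoint $m=m(p,q)$ is the only point of $E(p,q)$ fixed by all surjective isometries of $E(p,q)$.
Consequently, an isometry between two such sets which is onto carries midpoint to midpoint.
\end{lemma}
\begin{proof}
The set $E(p,q)$ contains $m$, is invariant under $\sigma_m$, and lies within $\pi/4$ of $m$.
Let $\lambda$ be the supremum of $d(g(m),m)$ over its surjective isometries $g$.
By \eqref{double},
\[
2d(g(m),m)=d(\sigma_mg(m),g(m))=d(g^{-1}\sigma_mg(m),m)\le\lambda,
\]
so $\lambda=0$.
By \eqref{double} again, $\sigma_m$ fixes no other point of $E(p,q)$.
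\end{proof}

\begin{lemma}\label{identity}
Let $\U\subset\P$ be connected and open.
If $F\colon\U\to\P$ is locally isometric and fixes a nonempty open set pointwise, then $F$ is the identity.
\end{lemma}
\begin{proof}
Let $\Omega$ be the interior of the set of fixed points, and let $e\in\U$ lie in its closure.
Choose $\rho\le\pi/4$ so that $F$ is defined and isometric on $D(e,2\rho)$, and choose $a\in\Omega\cap D(e,\rho)$.
Suppose $F$ fixes $D(a,t)$ pointwise, where $0<t\le\rho$, and let $d(a,b)<\min\{2t,\rho\}$.
Then $d(x,b)=d(x,F(b))$ for all $x\in D(a,t)$, and this ball contains both $E(a,b)$ and $E(a,F(b))$.
Hence these two sets coincide.
By Lemma \ref{mid} they have the same midpoint $m$, and $F(b)=\sigma_m(a)=b$.
After finitely many such doublings we see that $F$ fixes $D(a,\rho)$, so $e\in\Omega$.
Thus $\Omega$ is open and closed in $\U$.
\end{proof}

We need the following result, which holds for all real JB$^*$-triples.

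\begin{theorem}[Isidro, Kaup and Rodr\'iguez-Palacios, {\cite[Theorem 4.8]{IKR}}]\label{ikr}
Let $E_1$, $E_2$ be closed real subspaces of C$^*$-algebras, closed under $(x,y,z)\mapsto xy^*z+zy^*x$.
Every surjective real linear isometry $L\colon E_1\to E_2$ satisfies $L(xx^*x)=L(x)L(x)^*L(x)$.
\end{theorem}

Now let $T$ be as in Theorem \ref{thm-G}, open at $p$, and put $q:=T(p)$.
For some $\varepsilon\le\pi/4$, $T$ maps $D(p,\varepsilon)$ isometrically onto $D(q,\varepsilon)$.
The first assertion below is a local version of \cite[Theorem 2.10]{RQW}.

\begin{lemma}\label{linear}
There is a surjective linear isometry $L\colon\m_p\to\m_q$ with $T(\exp_pX)=\exp_qL(X)$ for $\norm X<\varepsilon/2$.
It satisfies $L(XYX)=L(X)L(Y)L(X)$ for all $X,Y\in\m_p$.
\end{lemma}
\begin{proof}
For $a,b\in D(p,\varepsilon/2)$ we have $E(a,b)\subset D(p,\varepsilon)$ and $E(T(a),T(b))\subset D(q,\varepsilon)$.
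So $T$ maps the former set onto the latter, and Lemma \ref{mid} gives
\begin{equation}\label{Tmid}
T(m(a,b))=m(T(a),T(b)).
\end{equation}
The formula $L(X):=\log_qT(\exp_pX)$ defines a norm preserving bijection between the open balls of radius $\varepsilon/2$ in $\m_p$ and $\m_q$.
By \eqref{Tmid}, $L(tX)=tL(X)$ for dyadic $t\in[0,1]$, and by continuity for all $t\in[0,1]$.
Extend $L$ to a positively homogeneous bijection from $\m_p$ onto $\m_q$.
By \eqref{exp},
\[
\norm{X-Y}=\lim_{t\downarrow0}t^{-1}\norm{\exp_p(tX)-\exp_p(tY)},
\]
so $L$ is an isometry.
It is linear by the Mazur--Ulam theorem.

For $a,b$ near $p$, the point $a$ is the midpoint of $b$ and $\sigma_a(b)$.
Hence \eqref{Tmid} gives $T(\sigma_a(b))=\sigma_{T(a)}(T(b))$.
Take $a=\exp_p(X/2)$ and $b=\exp_p(-Y/2)$.
Then $s_as_bs_a=e^Xe^Ye^Xs_p$, and therefore
\[
L(\log(e^Xe^Ye^X))=\log(e^{L(X)}e^{L(Y)}e^{L(X)})
\]
for small $X,Y$.
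In the Campbell--Hausdorff series of $\log(e^Xe^Ye^X)$, the term of degree $2$ in $X$ and degree $1$ in $Y$ is $-\frac16[X,[X,Y]]$.
Thus $L$ preserves the expression $X^2Y-2XYX+YX^2$.
By Theorem \ref{ikr} it preserves $X^3$, and hence also $X^2Y+XYX+YX^2$.
Subtracting, we see that it preserves $XYX$.
\end{proof}

We regard $L$ also as a mapping from $V_p$ onto $V_q$, by $L(x-x^*)=L(x)-L(x)^*$.
Then $L(xy^*x)=L(x)L(y)^*L(x)$.
For $x,y,z\in V_p$, define elements of $V_q$ by
\[
\begin{split}
G(x,y,z)&:=L(xy^*z)-L(x)L(y)^*L(z),\\
H(x,y,z)&:=L(xy^*z)-L(z)L(y)^*L(x).
\end{split}
\]
Let $K_-$ and $K_+$ be the closed ideals of $I_\Q$ generated by the values of $G$ and of $H$, respectively.

\begin{lemma}\label{split}
Every irreducible representation $\pi$ of $I_\Q$ annihilates $K_-$ or $K_+$.
In particular, $K_+\cap K_-=0$.
\end{lemma}
\begin{proof}
Fix $x,y,z$ and write $g=G(x,y,z)$, $h=H(x,y,z)$ and
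\[
a=xy^*z,\quad b=zy^*x,\quad a'=L(x)L(y)^*L(z),\quad b'=L(z)L(y)^*L(x).
\]
By polarization, $L(a)+L(b)=a'+b'$.
Let $u\in V_p$ and $w=L(u)$.
As $au^*b=x\bigl(y(zu^*z)^*y\bigr)^*x$, we have $L(au^*b)=a'w^*b'$, and likewise $L(bu^*a)=b'w^*a'$.
On the other hand, $L(au^*b+bu^*a)=L(a)w^*L(b)+L(b)w^*L(a)$.
Comparing the two expressions and eliminating $L(b)$, we obtain
\[
gw^*h=-hw^*g,\quad w\in V_q.
\]
Put $k=gw^*h$ and let $v\in V_q$.
Using the last identity for $w$, $vg^*w$ and $v$ in turn, we get
\[
kv^*k=-h(w^*gv^*)gw^*h=gw^*(gv^*h)w^*h=-kv^*k.
\]
The choice $v=k$ yields $k=0$.
Since $g,h\in qBq^\perp$, it follows that $gI_\Q h=0$.
Hence $\pi(g)=0$ or $\pi(h)=0$.

Thus at each point of $V_p^3$ one of the trilinear mappings $\pi\circ G$, $\pi\circ H$ vanishes.
If neither vanished identically, both would restrict to nonzero polynomials on a suitable real line in $V_p^3$.
They would then be simultaneously nonzero somewhere, a contradiction.
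\end{proof}

Write $M:=I_\P^{**}$ and $N:=I_\Q^{**}$.
By Lemma \ref{split} there is a central projection $r\in N$ with
\begin{equation}\label{adm}
K_+\subset rN,\qquad K_-\subset r^\perp N;
\end{equation}
for instance, the unit of $K_+^{**}$.

\begin{lemma}\label{Phi}
Let $r\in N$ be a central projection satisfying \eqref{adm}.
Then there is a $^*$-isomorphism $\Phi\colon M\to N$ with
\begin{equation}\label{theta}
\Phi(x)=rL(x)-r^\perp L(x)^*,\quad x\in V_p,
\end{equation}
such that $S(e):=\Phi(e)r+\Phi(e^\perp)r^\perp$ satisfies $S(\exp_pX)=\exp_qL(X)$ for all $X\in\m_p$.
Conversely, if \eqref{form} holds near $p$ for some pair $(\Phi,r)$, then $r$ satisfies \eqref{adm}.
\end{lemma}
\begin{proof}
Let $\theta(x)$ be the right-hand side of \eqref{theta}.
It lies in $q'Nq'^\perp$, where $q':=qr+q^\perp r^\perp$.
Condition \eqref{adm} says that $rG=0$ and $r^\perp H=0$, which is equivalent to
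\begin{equation}\label{tern}
\theta(xy^*z)=\theta(x)\theta(y)^*\theta(z),\quad x,y,z\in V_p.
\end{equation}

We extend $\theta$ by a standard argument (cf.\ \cite{Ham}).
For a finite sum $a=\sum x_iy_i^*$ with $x_i,y_i\in V_p$, put $\rho(a):=\sum\theta(x_i)\theta(y_i)^*$.
By \eqref{tern}, $\rho(a)\theta(v)=\theta(av)$ for $v\in V_p$.
So $\rho(a)\rho(a)^*=\sum\theta(ay_i)\theta(x_i)^*$ vanishes if $a=0$, and $\rho$ is a well-defined $^*$-homomorphism.
For self-adjoint $a$, the element $\rho(a)^{n+1}=\sum\theta(a^nx_i)\theta(y_i)^*$ has norm $O(\norm a^n)$, whence $\norm{\rho(a)}\le\norm a$.
By the C$^*$-identity, $\rho$ is contractive.
The span of $V_p^*V_p$ is treated in the same way.
The four corners together give a $^*$-homomorphism $I_\P\to N$ extending $\theta$.
Let $\Phi\colon M\to N$ be its normal extension.

The second adjoint $L^{**}$ is a bijection from $pMp^\perp$ onto $qNq^\perp$.
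By weak$^*$ continuity, \eqref{theta} holds on $pMp^\perp$ with $L^{**}$ in place of $L$.
Hence $\Phi$ maps $pMp^\perp$ bijectively onto $q'Nq'^\perp$.
The kernel of $\Phi$ is $cM$ for a central projection $c$.
Then $cV_p=0$, so $c=0$.
The range of $\Phi$ is a weak$^*$ closed $^*$-subalgebra containing $rV_q$ and $r^\perp V_q^*$.
It thus contains $V_q$ and equals $N$.
Since $p$ is the supremum of the left supports of the elements of $pMp^\perp$, and similarly for $q'$, we have $\Phi(p)=q'$.
By \eqref{theta}, $\Phi(X)=L(X)$ for $X\in\m_p$.
Finally,
\begin{equation}\label{S}
s_{S(e)}=s_r\Phi(s_e),\quad e\in\P(M),
\end{equation}
and $s_r\Phi(e^{2X}s_p)=e^{2L(X)}s_q$, as required.

Conversely, suppose \eqref{form} holds near $p$.
Then $s_r\Phi(e^{2X}s_p)=e^{2L(X)}s_q$ for small $X$.
This gives $\Phi(p)=q'$ and $\Phi(X)=L(X)$, so that $\Phi=\theta$ on $V_p$.
Hence \eqref{tern} holds.
\end{proof}

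We now finish the proof of Theorem \ref{thm-G}, with \emph{any} $r$ satisfying \eqref{adm}.
By \eqref{S}, $S$ is an isometry from $\P(M)$ onto $\P(N)$, and $S\circ\sigma_a=\sigma_{S(a)}\circ S$.
Call $a\in\P$ \emph{good} if $S(a)\in\Q$ and $S$ maps $D(a,\pi/2)\subset\P$ onto $D(S(a),\pi/2)\subset\Q$.
By Lemma \ref{Phi}, $p$ is good.
Let $a$ be good, $b\in D(a,\pi/2)$ and $m=m(a,b)$.
Then $S(m)\in\Q$, and
\[
S(D(b,\pi/2))=S\sigma_m(D(a,\pi/2))=\sigma_{S(m)}(D(S(a),\pi/2))=D(S(b),\pi/2).
\]
So $b$ is good.
It follows that every point of $\P$ is good.
Therefore $S(\P)$ is a subset of $\Q$ containing the ball of radius $\pi/2$ about each of its points, and $S(\P)=\Q$.
Lemma \ref{identity}, applied to $S^{-1}\circ T$, shows that $T=S$ on $\U$.
The same lemma shows that the extension is unique.

If $A$ and $B$ are complex, then $\Phi(i)$ is a central skew-adjoint unitary, so $\Phi(i)=is_c$ for a central projection $c$.
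The mapping $x\mapsto\Phi(x)c+\Phi(x^*)c^\perp$ is a complex linear Jordan $^*$-isomorphism which agrees with $\Phi$ on projections. \hfill$\Box$\medskip

The openness assumption cannot be dropped.
Let $p_t\in M_2(\C)$ be the projection onto the span of $(\cos t,\sin t)$.
For any $\P$, the mapping $e\mapsto(p_{d(e,f)})_{f\in\P}$ is an isometry into a Grassmann space in $\ell^\infty(\P,M_2(\C))$.
Its range consists of real matrices, and its definition uses nothing about $\P$ beyond the triangle inequality.

\section{Typical isometries}\label{typical}
Adapting a term from \cite{Mo}, we call a surjective isometry $T\colon\P\to\Q$ \emph{typical} if \eqref{form} holds for a pair $(\Phi,r)$ with $\Phi(I_\P)=I_\Q$ and $rI_\Q\subset I_\Q$.
Formula \eqref{form} then takes place in the multiplier algebras.
In the complex case the projection $c$ above is then a multiplier, so we get a Jordan $^*$-isomorphism from $I_\P$ onto $I_\Q$.
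By \eqref{S}, the inverse of a typical isometry is typical.

Let $I_\P^0$ be the intersection of the kernels of the two-dimensional irreducible representations of $I_\P$.
If there are none, $I_\P^0:=I_\P$.

\begin{theorem}\label{thm-typ}
For a Grassmann space $\P$ in a C$^*$-algebra $A$, the following are equivalent.
\begin{enumerate}[$(a)$]
\item Every surjective isometry from $\P$ onto a Grassmann space in a C$^*$-algebra $B$ is typical.
\item For every decomposition $I_\P^0=K_1\oplus K_2$ into closed ideals, there is a decomposition $I_\P=I_1\oplus I_2$ into closed ideals with $K_1\subset I_1$ and $K_2\subset I_2$.
\end{enumerate}
If $A$ is complex, it suffices to consider complex $B$ in $(a)$.
\end{theorem}
\begin{proof}
Fix $p\in\P$ and write $I=I_\P$, $V=V_p$ and $[x,y,z]=xy^*z-zy^*x$.
For an irreducible representation $\pi$ of $I$, the complex span of $\pi(V)$ is weak$^*$ dense in the nonzero corner $\pi(p)\B(\H)\pi(p)^\perp$.
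The bracket vanishes on this corner exactly when $\pi(p)$ and $\pi(p)^\perp$ both have rank one.
Hence $I_\P^0$ is the closed ideal generated by $[V,V,V]$.\smallskip

$(b)\Rightarrow(a)$.
Let $T\colon\P\to\Q$ be a surjective isometry and $q=T(p)$.
Apply Section \ref{Grassmann} to $T^{-1}$, so that $L\colon V_q\to V$ and $K_\pm\subset I$.
We have
\begin{equation}\label{HG}
H(x,y,z)-G(x,y,z)=[L(x),L(y),L(z)],
\end{equation}
so $I_\P^0\subset K_+\oplus K_-$.
If $\pi$ is two-dimensional and irreducible, then $\pi\circ G=\pi\circ H$, and both vanish by Lemma \ref{split}.
Thus $I_\P^0=K_+\oplus K_-$.
By $(b)$ we can choose $r$ in \eqref{adm} with $rI\subset I$.
Then $rV\subset V$, and \eqref{theta} gives $\Phi(V_q)=rV+r^\perp V^*$.
This set generates the C$^*$-algebra $I$, so $\Phi(I_\Q)=I$.
Hence $T^{-1}$ and $T$ are typical.\smallskip

$(a)\Rightarrow(b)$.
Let $r^\perp\in I^{**}$ be the unit of $K_2^{**}$, so that $rI_\P^0=K_1$ and $r^\perp I_\P^0=K_2$.
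Put $q:=pr+p^\perp r^\perp$ and $\theta(x):=rx-r^\perp x^*$ for $x\in V$.
Then $W:=\theta(V)$ is a closed subspace of $qI^{**}q^\perp$.
As $r^\perp[x,y,z]\in K_2\cap pI^{**}p^\perp\subset V$, we can write
\begin{equation}\label{twist}
\theta(x)\theta(y)^*\theta(z)=\theta\bigl(xy^*z-r^\perp[x,y,z]\bigr).
\end{equation}
So $WW^*W\subset W$, and the real C$^*$-algebra $B\subset I^{**}$ generated by $W$, $q$ and $1$ satisfies $qBq^\perp=W$.
If $A$ is complex, we add the generator $j:=is_r$.
Since $j\theta(x)=\theta(ix)$, we still have $qBq^\perp=W$, and $B$ is a complex C$^*$-algebra with imaginary unit $j$.

Let $\Q$ be the component of $q$ in $\P(B)$.
Since $\theta(x)-\theta(x)^*=x-x^*$, we have $\m_q=\m_p$.
The isometry $e\mapsto er+e^\perp r^\perp$ sends $\exp_pX$ to $\exp_qX$, so it maps $D(p,\pi/2)$ onto $D(q,\pi/2)$.
By Theorem \ref{thm-G} this restriction extends to a surjective isometry $T\colon\P\to\Q$.
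The linear mapping attached to $T^{-1}$ is $\theta^{-1}\colon W\to V$.
By \eqref{twist} and \eqref{HG}, its $G$ and $H$ take the values $-r^\perp[x,y,z]$ and $r[x,y,z]$ at $(\theta(x),\theta(y),\theta(z))$.
Thus $K_+=K_1$ and $K_-=K_2$.
By $(a)$, $T^{-1}$ is typical, with a central projection $r'$ such that $r'I\subset I$.
The converse part of Lemma \ref{Phi} gives $K_1\subset r'I$ and $K_2\subset r'^\perp I$.
\end{proof}

\begin{corollary}\label{cor}
Every surjective isometry from $\P\subset A$ onto a Grassmann space is typical in each of the following cases: $I_\P$ has no two-dimensional irreducible representation; $A$ is prime; $A$ is an AW$^*$-algebra.
\end{corollary}
\begin{proof}
In the first case $I_\P^0=I_\P$.
In the second, $K_1$ or $K_2$ is zero.
In the third, the annihilator of $K_2$ in $A$ is $rA$ for a central projection $r$, and we take $I_1=rI_\P$, $I_2=r^\perp I_\P$.
\end{proof}

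If $A$ is a von Neumann algebra and both $p$ and $p^\perp$ have central support $1$, then $I_\P$ is weak$^*$ dense in $A$, and its multiplier algebra is $A$.
So Corollary \ref{cor} contains \cite[Theorem 2.1]{Mo}.
If $A$ is simple, then $I_\P=A$.
This recovers the theorem of \cite{RQW}.
It also shows that two simple unital C$^*$-algebras with nontrivial projections are real linearly $^*$-isomorphic if and only if their sets of projections are isometric.

Without condition $(b)$, even the Jordan isomorphism class may be lost.
We call $\P\subset A$ \emph{full} if $I_\P=A$.

\begin{example}\label{ex}
Let $F$ be a type III factor which is not antiisomorphic to itself \cite{C}.
Let $R$ be the C$^*$-algebra of sequences $(x_n)$ in $F$ converging in norm to a scalar.
Define $R'$ in the same way, but with $x_n\in F^{\mathrm{op}}$ for odd $n$.
Put $A:=M_2(R)$ and $B:=M_2(R')$.
These algebras are unital and have no one-dimensional representations.
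Each element $a=(a_n)$ of either algebra has a limit $a_\infty\in M_2(\C)$.

The formula
\[
\tau\begin{pmatrix}x&y\\z&w\end{pmatrix}:=\begin{pmatrix}w&-y\\-z&x\end{pmatrix}
\]
defines a $^*$-antiisomorphism $M_2(F)\to M_2(F^{\mathrm{op}})$.
It sends each scalar rank one projection to its complement.
For $e\in\P(A)$ put
\[
T(e)_n:=\begin{cases}
e_n& n\text{ even},\\
\tau(e_n)& n\text{ odd},\ e_\infty\in\{0,1\},\\
\tau(e_n)^\perp& n\text{ odd},\ e_\infty\text{ of rank one}.
\end{cases}
\]
Then $T(e)_n\to e_\infty$, and $T$ is a bijection from $\P(A)$ onto $\P(B)$.
It is isometric on each of the three classes determined by the rank of $e_\infty$, and points in different classes are at distance $1$.
So $T$ is an isometry.
It fixes the matrix unit $e_{11}$, whose Grassmann spaces in $A$ and $B$ are full.

However, there is no Jordan $^*$-isomorphism $J\colon A\to B$.
Such a mapping would match the minimal central projections, and would be an isomorphism or an antiisomorphism on each of the corresponding factors \cite{K}.
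Since $M_2(F)\cong F$, it would be an isomorphism onto each even summand of $B$ and an antiisomorphism onto each odd one.
Then $b:=J(e_{12})J(e_{21})-J(e_{11})$ would have $b_n=0$ for even $n$ and $\norm{b_n}=1$ for odd $n$.
This is impossible in $B$.
\end{example}

Note that $R$ and $R'$ are linearly isometric, while their linking algebras $A$ and $B$ are not, by \cite{K}.
So the extension of isometries to linking C$^*$-algebras announced in the abstract of \cite{So} needs a further hypothesis.
This does not affect \cite[Theorem 2.1]{So}, and neither result is used here.

Non-typical isometries already occur for AF algebras.
If $F$ is replaced by $M_2(\C)$ in the definition of $A$, then $I_\P^0$ consists of the null sequences, and its decomposition into even and odd parts violates $(b)$.

\section{Mappings preserving a single distance}\label{single}
In this section von Neumann algebras are complex.
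A bijection $T$ \emph{preserves} a relation if the relation holds for $(p,q)$ exactly when it holds for $(T(p),T(q))$.

\begin{theorem}\label{thm-c}
Let $\P$, $\Q$ be Grassmann spaces in von Neumann algebras, and let $0<c<1/\sqrt2$.
Suppose that a bijection $T\colon\P\to\Q$ preserves the relation $\norm{p-q}\le c$, or that it preserves the relation $\norm{p-q}=c$.
Then $T$ is an isometry, and hence is typical.
\end{theorem}

As in \cite{G}, the plan is to pass from the given distance to smaller and smaller ones.
Let $\P$ be a Grassmann space in a von Neumann algebra $M\subset\B(\H)$.
We call $X\in\m_p$ \emph{maximal} at $p$ if $g_X:=-X^2$ is a projection and
\begin{equation}\label{max}
g_X\ge rp+r^\perp p^\perp\quad\text{for some central projection }r\in M.
\end{equation}
Then $X=v-v^*$ for a partial isometry $v\in V_p$, and $g_X=vv^*+v^*v$.
We write $p\R{t}q$ if $q=\exp_p(tX)$ for some maximal $X$.
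Note that $R_t=R_{-t}=R_{t+\pi}$, and that $p\R tq$ implies $d(p,q)=t$ when $0\le t\le\pi/2$.

Let $d(p,q)<\pi/2$ and $\log_pq=x-x^*$ with $x\in V_p$.
By the comparison theorem, the partial isometry in the polar decomposition of $x$ extends to some $v\in V_p$ for which $X=v-v^*$ is maximal.
With $h=\lvert x\rvert+\lvert x^*\rvert$ we get
\begin{equation}\label{polar}
q=\exp_p(Xh),\quad 0\le h=hg_X,\quad \norm h<\pi/2,\quad h\text{ commutes with }p\text{ and }X.
\end{equation}
Whenever \eqref{polar} holds with $X$ maximal, we have $(p-q)^2=\sin^2h$ and $qg_X^\perp=pg_X^\perp$.
In particular $d(p,q)=\norm h$, and $X$ is also maximal at $q$.

This reduces many questions to spherical geometry.
The rank one projections in $M_2(\C)$ form a round sphere $\Sigma$ of radius $1/2$ with respect to $d$.
The matrix units $vv^*,v,v^*,v^*v$ commute with $h$.
So a Borel function $F\colon[0,\pi/2)\to\Sigma$ defines a projection $F(h)\in g_XMg_X$, and $\widehat F:=F(h)+pg_X^\perp$ belongs to $\P$.
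The points $p$ and $q$ arise from a constant function $p_0$ and from a unit speed arc $\theta\mapsto p_\theta$ of a great circle.
The distance $d(\widehat F_1,\widehat F_2)$ is at most the supremum of the pointwise distances.
If these all equal $t\in(0,\pi/2)$, then $\widehat F_1\R t\widehat F_2$, and the midpoint is computed pointwise.

\begin{lemma}\label{apex}
Let $0<\alpha<\pi/4$ and $d(p,q)\le2\alpha$.
There is $m\in\P$ with $p\R\alpha m$ and $q\R\alpha m$.
If $p\R{2\alpha}q$, then $m(p,q)$ is the only point within distance $\alpha$ of both $p$ and $q$.
Otherwise there are at least two choices of $m$.
\end{lemma}
\begin{proof}
Use \eqref{polar} and write $g=g_X$.
For $\theta\in[0,2\alpha]$, choose in a Borel way a point $F(\theta)\in\Sigma$ at distance $\alpha$ from both $p_0$ and $p_\theta$.
Then $m=\widehat F$ will do.
For each $\theta<2\alpha$ there are at least two choices of $F(\theta)$.
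So $m$ is not unique unless $h=2\alpha g$.

Let $h=2\alpha g$, let $m_0=m(p,q)$, and let $m$ be within $\alpha$ of $p$ and $q$.
For a unit vector $\xi\in g\H$, the spherical distance from $s_p\xi$ to $s_q\xi$ is $4\alpha<\pi$.
The vectors $s_m\xi$ and $s_{m_0}\xi$ are within $2\alpha$ of both, so they coincide.
Hence $mg=m_0g$, and $m$ commutes with $g$.
By \eqref{max}, $m_0g^\perp=pg^\perp=r^\perp g^\perp$ is central in $g^\perp Mg^\perp$.
The projection $mg^\perp$ is at norm distance less than $1$ from it, and so equals it.
Thus $m=m_0$.
\end{proof}

We also need lower bounds on angles.
For $0<t<\pi/2$, say that $p$ is \emph{$t$-apart} from $q$ if there is a central projection $r$ such that $d_\xi(p,q)\ge t$ for all unit vectors $\xi$ in the range of $rq+r^\perp q^\perp$.

\begin{lemma}\label{apart}
\begin{enumerate}[$(a)$]
\item In \eqref{polar}, $p$ is $t$-apart from $q$ if and only if $h\ge tg_X$.
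\item If $p$ is $t$-apart from $q$ and $d(p,p')\le\delta<t$, then $p'$ is $(t-\delta)$-apart from $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ Recall that $(p-q)^2=\sin^2h$.
If $h\ge tg_X$, use the central projection for which $X$ is maximal at $q$.
Conversely, let $f$ be the spectral projection of $h$ in $g_XMg_X$ for $[0,t)$.
It commutes with $X$ and $q$, and the hypothesis gives $f(rq+r^\perp q^\perp)=0$.
Conjugating by $X$, which anticommutes with $s_q$, we get $f(rq^\perp+r^\perp q)=0$.
So $f=0$.

$(b)$ This is the triangle inequality for $d_\xi$.
\end{proof}

For $0<\alpha<\pi/4$, define $\beta=\beta(\alpha)\in(0,\pi/2)$ by
\[
\cos2\beta=2\cos^22\alpha-\cos2\alpha,\quad\text{that is,}\quad\cos^2\beta=2\cos^4\alpha+2\sin^4\alpha-\cos^2\alpha.
\]
Since $\cos4\alpha<\cos2\beta<\cos2\alpha$, we have $\alpha<\beta<2\alpha$.

\begin{lemma}\label{band}
For $y,z\in\P$, the following are equivalent.
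\begin{enumerate}[$(a)$]
\item There is $w\in\P$ with $y\R{2\alpha}w$, $m(y,w)\R\alpha z$ and $d(w,z)\le\alpha$.
\item $d(y,z)\le2\alpha$, and $y$ is $\beta$-apart from $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(b)\Rightarrow(a)$.
Use \eqref{polar} for the pair $(y,z)$.
By Lemma \ref{apart}, only $\theta\in[\beta,2\alpha]$ is relevant.
Choose $F(\theta)\in\Sigma$ at distance $\alpha$ from $p_0$ and $p_\theta$, and let $F_1(\theta)$ be the reflection of $p_0$ in $F(\theta)$.
The spherical law of cosines gives
\[
\cos2d(F_1(\theta),p_\theta)=2\cos^22\alpha-\cos2\theta\ge\cos2\alpha.
\]
So $w=\widehat F_1$ has the required properties.\smallskip

$(a)\Rightarrow(b)$.
Put $m=m(y,w)$.
Then $y=\exp_m(-\alpha X)$, $w=\exp_m(\alpha X)$ and $z=\exp_m(\alpha Y)$, where $X=v-v^*$ and $Y=u-u^*$ are maximal at $m$.
In particular $d(y,z)\le2\alpha$.
The part of $s_w-s_z$ which anticommutes with $s_m$ is $\sin(2\alpha)(X-Y)s_m$.
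Hence
\[
\norm{v-u}=\norm{X-Y}\le\frac{2\sin\alpha}{\sin2\alpha}<2.
\]
We split $M$ by the central projection in \eqref{max} for $X$, and pass to complements on the second summand.
So we may assume $vv^*=m$.

We claim that $uu^*=m$ as well.
Since $Y$ is maximal, it suffices to check this on a central summand where $u^*u=m^\perp$.
There $k=vu^*\in mMm$ satisfies $kk^*=m$ and $\norm{m-k}=\norm{v(v-u)^*}<2$.
The spectrum of a non-unitary coisometry contains $-1$, so $k$ is unitary in $mMm$.
Thus $m=k^*k\le uu^*$, proving the claim.

Now let $\xi\in z\H$ be a unit vector.
By the claim, $\langle m\xi,\xi\rangle=\cos^2\alpha$.
Also $\langle w\xi,\xi\rangle\ge\cos^2\alpha$, because $d(w,z)\le\alpha$.
Since
\[
y+w=2(\cos^2\alpha)m+2(\sin^2\alpha)v^*v\le2(\cos^2\alpha)m+2(\sin^2\alpha)m^\perp,
\]
we obtain $\langle y\xi,\xi\rangle\le\cos^2\beta$.
This means that $d_\xi(y,z)\ge\beta$.
\end{proof}

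We turn to the proof of Theorem \ref{thm-c}.
Put $\alpha:=\arcsin c<\pi/4$, and call two points \emph{adjacent} if they satisfy the relation that $T$ is assumed to preserve.
By Lemma \ref{apex}, $d(p,q)\le2\alpha$ if and only if $p$ and $q$ have a common adjacent point.
Moreover, $p\R{2\alpha}q$ if and only if there is exactly one such point, which is then the midpoint.
So $T$ preserves the relations $d\le2\alpha$ and $R_{2\alpha}$, and the midpoints of pairs in $R_{2\alpha}$.
It also preserves $R_\alpha$, since $p\R\alpha m$ means that $m=m(p,q)$ for some $q$ with $p\R{2\alpha}q$.\medskip

Suppose first that $T$ preserves the relation $d\le\alpha$.
Then it preserves condition $(a)$ of Lemma \ref{band}, and hence condition $(b)$.
Put $\alpha':=2\alpha-\beta\in(0,\alpha)$.
We claim that $d(x,y)\le\alpha'$ if and only if the following holds.\smallskip

\noindent$(*)$\quad $d(x,y)\le\alpha$, and $y$ is $\beta$-apart from every $z$ with $x\R{2\alpha}z$ and $d(y,z)\le2\alpha$.\smallskip

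If $x\R{2\alpha}z$, then $x$ is $2\alpha$-apart from $z$.
So $d(x,y)\le\alpha'$ implies $(*)$ by Lemma \ref{apart}\,$(b)$.
Conversely, assume $(*)$ and write $y=\exp_x(Xh)$ as in \eqref{polar}.
Put
\[
z:=\exp_x(2\alpha X)=\exp_y(X(2\alpha g_X-h)).
\]
Then $x\R{2\alpha}z$ and $d(y,z)\le2\alpha$.
Lemma \ref{apart}\,$(a)$ gives $2\alpha g_X-h\ge\beta g_X$, that is, $d(x,y)\le\alpha'$.

Thus $T$ preserves the relation $d\le\alpha'$, and we can iterate.
The function $\alpha\mapsto\alpha'$ is continuous on $(0,\pi/4)$ and satisfies $0<\alpha'<\alpha$, so the iterates $\alpha_n$ tend to $0$.
Let $d(p,q)<\pi/2$.
Divide the arc $\exp_p(t\log_pq)$, $0\le t\le1$, into $\lceil d(p,q)/\alpha_n\rceil$ equal pieces.
This gives $d(T(p),T(q))\le d(p,q)+\alpha_n$ for every $n$.
Hence $d(T(p),T(q))\le d(p,q)$, which also holds trivially if $d(p,q)=\pi/2$.
The same applies to $T^{-1}$, so $T$ is an isometry.\medskip

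Suppose next that $T$ preserves the relation $d=\alpha$.
By the first case, it is enough to show that $T$ preserves $d\le t$ for some $t\in(0,\alpha]$.

Let $\alpha\le\pi/5$.
We claim that $d(x,y)\le\alpha$ if and only if $d(x,y)\le2\alpha$, the relation $x\R{2\alpha}y$ fails, and $d(y,z)\le2\alpha$ whenever $d(x,z)=\alpha$.
One implication is clear.
For the other, write $y=\exp_x(Xh)$ with $h\ne2\alpha g_X$, and suppose that $\delta:=\norm h\in(\alpha,2\alpha]$.
If $\delta<2\alpha$, take $z=\exp_x(-\alpha X)$.
Since $2\alpha<\delta+\alpha<\pi-2\alpha$, we have $\norm{y-z}\ge\sin(\delta+\alpha)>\sin2\alpha$.
If $\delta=2\alpha$, choose a nonzero spectral projection $f$ of $h$ in $g_XMg_X$ for an interval $[0,s]$ with $s<2\alpha$.
Take $z=\exp_x(-\alpha X(g_X+f)/2)$.
Then $\norm{y-z}\ge\sin(5\alpha/2)>\sin2\alpha$.
In both cases $d(x,z)=\alpha$ and $d(y,z)>2\alpha$.
This proves the claim, and so $T$ preserves $d\le\alpha$.

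Let $\pi/5<\alpha<\pi/4$.
For $X$ maximal at $p$, put $q_k:=\exp_p(k\alpha X)$.
Then $q_{k-1}\R{2\alpha}q_{k+1}$ with midpoint $q_k$, so $T(q_{k+1})=\sigma_{T(q_k)}(T(q_{k-1}))$.
Also $T(q_1)=\exp_{T(p)}(\alpha X')$ for some maximal $X'$.
By induction, $T(q_k)=\exp_{T(p)}(k\alpha X')$ for all $k\ge0$.
Arguing likewise for $T^{-1}$, we see that $T$ preserves $R_{4\alpha}=R_{\pi-4\alpha}$ and $R_{5\alpha}=R_{5\alpha-\pi}$.
The positive numbers $\pi-4\alpha$ and $5\alpha-\pi$ have sum $\alpha$, so one of them, say $s$, is at most $\alpha/2$.
By Lemma \ref{apex}, $d(p,q)\le2s$ if and only if $p\R sm$ and $q\R sm$ for some $m$.
So $T$ preserves $d\le2s$.

Finally, the isometry $T$ is typical by Corollary \ref{cor}. \hfill$\Box$

\begin{example}
For the relation $\norm{p-q}=c$, the interval $(0,1/\sqrt2)$ cannot be replaced by a larger interval.
On $\Sigma$ we have $\norm{p-q}^2+\norm{p^\perp-q}^2=1$.
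So the bijection of $\Sigma$ which interchanges one pair $p,p^\perp$ and fixes all other points preserves the distance $1/\sqrt2$ (cf.\ \cite{G}).
It is not even continuous.
\end{example}

\begin{thebibliography}{RQW}

\bibitem[BJM]{BJM} F. Botelho, J. Jamison and L. Moln\'ar, Surjective isometries on Grassmann spaces, \emph{J. Funct. Anal.} \textbf{265} (2013), 2226--2238.

\bibitem[Br]{Br} M. Bre\v{s}ar, Jordan mappings of semiprime rings, \emph{J. Algebra} \textbf{127} (1989), 218--228.

\bibitem[BT]{BT} L.J. Bunce and R.M. Timoney, Universally reversible JC$^*$-triples and operator spaces, arXiv:1209.6067.

\bibitem[C]{C} A. Connes, A factor not anti-isomorphic to itself, \emph{Ann. of Math.} \textbf{101} (1975), 536--554.

\bibitem[G]{G} G.P. Geh\'er, Symmetries of projective spaces and spheres, \emph{Int. Math. Res. Not.} (2020), 2205--2240.

\bibitem[GM]{GM} G.P. Geh\'er and M. Mori, The structure of maps on the space of all quantum pure states that preserve a fixed quantum angle, \emph{Int. Math. Res. Not.} (2022), 12003--12029.

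\bibitem[GS1]{GS1} G.P. Geh\'er and P. \v{S}emrl, Isometries of Grassmann spaces, \emph{J. Funct. Anal.} \textbf{270} (2016), 1585--1601.

\bibitem[GS2]{GS2} G.P. Geh\'er and P. \v{S}emrl, Isometries of Grassmann spaces, II, \emph{Adv. Math.} \textbf{332} (2018), 287--310.

\bibitem[Ham]{Ham} M. Hamana, Triple envelopes and \v{S}ilov boundaries of operator spaces, \emph{Math. J. Toyama Univ.} \textbf{22} (1999), 77--93.

\bibitem[Hat]{Hat} O. Hatori, Local-to-global isometries on bounded symmetric domains and JB-cones via generalized gyrovector spaces, arXiv:2609.13620.

\bibitem[HM]{HM} O. Hatori and L. Moln\'ar, Isometries of the unitary groups and Thompson isometries of the spaces of invertible positive elements in C$^*$-algebras, \emph{J. Math. Anal. Appl.} \textbf{409} (2014), 158--167.

\bibitem[IKR]{IKR} J.M. Isidro, W. Kaup and A. Rodr\'iguez-Palacios, On real forms of JB$^*$-triples, \emph{Manuscripta Math.} \textbf{86} (1995), 311--335.

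\bibitem[K]{K} R.V. Kadison, Isometries of operator algebras, \emph{Ann. of Math.} \textbf{54} (1951), 325--338.

\bibitem[L]{L} B. Li, \emph{Real operator algebras}, World Scientific, 2003.

\bibitem[Ma]{Ma} P. Mankiewicz, On extension of isometries in normed linear spaces, \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.} \textbf{20} (1972), 367--371.

\bibitem[Mo]{Mo} M. Mori, Isometries between projection lattices of von Neumann algebras, \emph{J. Funct. Anal.} \textbf{276} (2019), 3511--3528; arXiv:1805.04660.

\bibitem[PlR]{PlR} L. Plevnik and J. Rani, Schatten isometries of Grassmann spaces, arXiv:2611.19919.

\bibitem[PR]{PR} H. Porta and L. Recht, Minimality of geodesics in Grassmann manifolds, \emph{Proc. Amer. Math. Soc.} \textbf{100} (1987), 464--466.

\bibitem[RQW]{RQW} Y. Ren, W. Qian and W. Wu, Isometries on projections of the Calkin algebra, arXiv:2612.14506.

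\bibitem[So]{So} B. Solel, Isometries of Hilbert C$^*$-modules, \emph{Trans. Amer. Math. Soc.} \textbf{353} (2001), 4637--4660; arXiv:math/0104188.

\bibitem[V]{V} J. V\"ais\"al\"a, A proof of the Mazur--Ulam theorem, \emph{Amer. Math. Monthly} \textbf{110} (2003), 633--635.

\end{thebibliography}

\end{document}
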